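\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Vortex Gibbs states of the Villain model on cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Gibbs states with a trapped vortex for a ferromagnetic plane rotor model in two dimensions. The interaction is Villain's, with constant coupling, and the graph is the square lattice with one conical defect. As soon as the angle at the defect exceeds $2\pi$, there are at least three extremal Gibbs measures at low temperature, although none of them breaks the rotation symmetry. The same happens on suitable subgraphs of $\ZZ^2$. The uniqueness that is expected on $\ZZ^2$ is therefore not a general property of two-dimensional rotor ferromagnets.
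\end{abstract}

\maketitle

\section{Introduction}

We study the Gibbs measures of plane rotors in two dimensions. All of them are invariant under global rotations of the spins \cite{DS}, and this remains true on any recurrent graph \cite{MW}. It does not follow that there is only one. For the ferromagnet on $\ZZ^2$, uniqueness among translation-invariant measures goes back to \cite{BFL,MMP}, and full uniqueness has long been expected. Pemantle and Steif \cite{PS} proved that trees admit no phase transition without symmetry breaking, and they pointed out that this is not known for general graphs. They also recorded a conjecture of Peres which would exclude a transition of the rotor model on every recurrent graph. Our question is whether a two-dimensional rotor ferromagnet can have several Gibbs measures. For the Villain interaction the answer is yes, and one lattice defect is enough.

Glue $n$ copies of the quadrant $[0,\infty)^2$ cyclically along their boundary rays. This gives a cone of total angle $n\pi/2$, tiled by unit squares. Let $\Gamma_n$ be the graph formed by the corners and sides of the tiles. Its apex $o$ has degree $n$ and all other vertices have degree four, so $\Gamma_4=\ZZ^2$. Each tile carries a spin $\theta\in\RR/\ZZ$. The spins thus live on the dual graph $\Gamma_n^*$, which is planar, $4$-regular and quasi-isometric to $\ZZ^2$.

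For an oriented edge $e$ of $\Gamma_n$, let $d\theta(e)$ be the spin on its left minus the spin on its right. The Villain model at inverse temperature $\beta$ gives to each edge the weight $v_\beta(d\theta(e))$, where
\[
v_\beta(t)=\sum_{m\in\ZZ}e^{-\beta(t+m)^2/2}.
\]
Gibbs measures are defined by the usual DLR equations.

Given the spins, choose independently on each edge a real number $\xi(e)\in d\theta(e)+\ZZ$, with probability proportional to $e^{-\beta\xi(e)^2/2}$. The sum of $\xi$ over the edges leaving a vertex is an integer, the \emph{vorticity} at that vertex. Let $V_R$ be the total vorticity within graph distance $R$ of $o$.

Non-uniqueness in two dimensions is known for rotation-invariant interactions of other kinds, either through a broken discrete symmetry \cite{Shl} or at a first-order transition \cite{ES}. For the rotor ferromagnet, Fr\"ohlich and Pfister \cite{FP} discussed states with a forced vortex sheet in four or more dimensions. On curved surfaces, Vitelli and Turner \cite{VT} showed by an energy computation that vortices of either sign are attracted by negative curvature. We know of no earlier construction of Gibbs measures based on this effect.

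In our setting the energy computation reads as follows. If the apex holds vorticity $w\neq0$, then moving one unit of it to distance $r$ costs
\begin{equation}\label{cost}
\beta\,\frac{n+4-8|w|}{4\pi n}\,\log r+O(\beta).
\end{equation}
On $\ZZ^2$ the coefficient vanishes for $w=\pm1$, and the vortex is free to leave. We prove that the vortex stays whenever the coefficient is positive.

\begin{theorem}\label{main}
Let $n\ge5$ and $W=\{w\in\ZZ:8|w|<n+4\}$. There exist $R$, $\beta_0$ and $c>0$, depending only on $n$, such that for all $\beta\ge\beta_0$ and $w\in W$ the Villain model on $\Gamma_n^*$ has a Gibbs measure $\mu_w$ with
\[
\mu_w(V_R=w)\ge1-e^{-c\beta}>\tfrac12 .
\]
In particular, there are at least $|W|\ge3$ extremal Gibbs measures.
\end{theorem}

\begin{corollary}\label{sub}
For every $N$ there is a connected subgraph of $\ZZ^2$ on which the Villain model with constant coupling has at least $N$ extremal Gibbs measures for all large $\beta$.
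\end{corollary}

The first claim of the theorem is obtained by combining Propositions \ref{states} and \ref{stable}. The second follows because $\mu_w$ has an extremal component under which $V_R=w$ has probability more than $\frac12$. The corollary is proved in Section \ref{sec sub}.

The main difficulty is that a vortex has infinite energy, and that it polarizes a gas of dipoles of positive density. A comparison of free energies in a box of size $\ell$ then has errors of order $\log\ell$, which is too much to locate the vortex. We group the charges into neutral clusters by the method of Fr\"ohlich and Spencer \cite{FS}; see also \cite{KP}. In their work the observable shifts the dual Gaussian field by a real amount, and Jensen's inequality applies. A vortex shifts it by an imaginary amount. We control the resulting complex integral with a maximum principle for the heat flow, in a norm that allows logarithmically growing energy.

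The proof relies on the Gaussian form of the Villain weight, and it does not cover the cosine interaction, for which the conjecture of Peres is stated. We expect the theorem to hold there too. We also do not show that our list of states is complete, or that there is a unique state for $n\le4$.

\section{The vortex states}

Fix $n\ge5$. Constants $C,c$ may depend on $n$, and further dependence is indicated. They never depend on the volume or on $\beta$.

A flow is an antisymmetric function on oriented edges. We set
\[
\nabla u(x,y)=u(x)-u(y),\qquad \dv f(x)=\sum_{y\sim x}f(x,y),\qquad L=\dv\nabla .
\]
We write $|f|$ for the $\ell^2$ norm over unoriented edges, and $|f|_B$ for the norm over the edges inside $B$. Then $\la\dv f,u\ra=\la f,\nabla u\ra$.

Let $\fa$ be the potential kernel of $\ZZ^2$. It vanishes at $0$, equals $1$ at the neighbours of $0$, is harmonic off $0$, and satisfies \cite[Theorem 4.4.4]{LL}
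\begin{equation}\label{kernel}
\tfrac14\fa(x)=\tfrac1{2\pi}\log|x|+c_0+O(|x|^{-2}).
\end{equation}
Define $\psi=-\fa/n$ on each quadrant of $\Gamma_n$. The symmetries of $\fa$ give $L\psi=\delta_o$.

Let $\Lambda=\Lambda_\ell$ be the subgraph of $\Gamma_n$ made of the $n$ squares $[0,\ell]^2$. In this section, distances, balls $B(x,r)$ and the operators $\dv$ and $L$ refer to $\Lambda$. A function $\rho$ on $\Lambda$ is \emph{neutral} if its sum is zero. Its energy is
\[
\cE(\rho)=\min\{|f|^2:\dv f=\rho\}=\la\rho,L^{-1}\rho\ra,
\]
and $\cE(\cdot,\cdot)$ denotes the associated bilinear form. If $\rho\ne0$ is neutral and integer-valued, then
\begin{equation}\label{l1}
1\le|\supp\rho|\le\sum_x|\rho(x)|\le\sum_x\rho(x)^2\le C\cE(\rho).
\end{equation}

\begin{proposition}\label{states}
Let $W\subset\ZZ$ be finite. Assume that there are $\kappa\in(0,1)$, $R_0$ and $E_0$ such that
\begin{equation}\label{hyp}
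2\,|w\la\rho,\psi\ra|\le(1-\kappa)\,\cE(\rho)
\end{equation}
for all $w\in W$, all $\ell$, and all neutral integer-valued $\rho$ on $\Lambda_\ell$ that either vanish on $B(o,R_0)$ or satisfy $\cE(\rho)\ge E_0$. Then there are $R,\beta_0,c>0$ such that, for $\beta\ge\beta_0$ and $w\in W$, some Gibbs measure $\mu_w$ satisfies $\mu_w(V_R\ne w)\le e^{-c\beta}$.
\end{proposition}

\subsection{Preliminaries}

The flow $w\nabla\psi$ has integer divergence on $\Gamma_n$, so it equals $d\theta^w$ modulo $1$ for some spin configuration $\theta^w$. Consider the Gibbs distribution on the tiles of $\Lambda$ with boundary condition $\theta^w$.

On the edges of $\Lambda$ we have $\xi-w\nabla\psi=d\vartheta+m$. Here $\vartheta$ takes values in $[0,1)$ and vanishes outside $\Lambda$, and $m$ is an integer flow. The divergence-free flows on $\Lambda$ are exactly the differentials of real functions on its tiles. Hence $(\vartheta,m)\mapsto d\vartheta+m$ is a bijection onto the flows with integer divergence. Put $q=\dv(\xi-w\nabla\psi)$. Gradients are orthogonal to divergence-free flows, so integrating out the latter leaves the Coulomb gas
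\begin{equation}\label{gas}
\PP(q)\propto\exp\bigl(-\tfrac\beta2\cE(q)-\beta w\la q,\psi\ra\bigr),\qquad q\in\ZZ^\Lambda\text{ neutral}.
\end{equation}
For $\ell>R$ we have $V_R=w+\sum_{x\in B(o,R)}q(x)$.

We need some standard potential theory. The graphs $\Lambda_\ell$ are uniformly quasi-isometric to boxes of $\ZZ^2$. They therefore have quadratic volume growth up to their diameter, and they satisfy volume doubling and the scale-invariant Poincar\'e inequality, with uniform constants \cite{CS}. On such graphs the elliptic Harnack inequality holds \cite{Del}. The resulting H\"older estimate, together with the Caccioppoli and Poincar\'e inequalities, gives $\eta>0$ such that
\begin{equation}\label{decay}
|\nabla u|_{B(x,r)}\le C(r/r')^{\eta}\,|\nabla u|_{B(x,r')}
\end{equation}
whenever $1\le r\le r'$ and $Lu=0$ on $B(x,r')$.

Let $\rho$ be neutral and supported in $B(x,d)$, with $d\ge1$. Let $\chi$ be a $1/d$-Lipschitz cutoff equal to $1$ on $B(x,d)$ and to $0$ outside $B(x,2d)$. We have $\la\rho,u\ra=\la\rho,\chi(u-\bar u)\ra$ for every constant $\bar u$. The Poincar\'e inequality then gives a constant $C_1$ with
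\begin{equation}\label{local}
|\la\rho,u\ra|\le C\,\cE(\rho)^{1/2}\,|\nabla u|_{B(x,C_1d)}.
\end{equation}
By duality, $\rho=\dv f_\rho$ for a flow $f_\rho$ supported in $B(x,C_1d)$ with $|f_\rho|^2\le C\cE(\rho)$.

Finally, for a flow $f$ we define
\[
\|f\|_*^2=\sup_{x\in\Lambda,\ r\ge2}\frac{|f|^2_{B(x,r)}}{\log r}.
\]
By \eqref{kernel}, $|\nabla\psi|\le C/(1+s)$ at distance $s$ from $o$. Treating separately the edges within distance $r$ of $o$ and the others, we get $\|\nabla\psi\|_*\le C$.

\subsection{Decomposition into neutral clusters}

For $\rho\in\ZZ^\Lambda\setminus\{0\}$ and $K>0$, consider the measure
\[
[\rho,K]=\delta_0+K(\delta_\rho+\delta_{-\rho})
\]
on $\ZZ^\Lambda$. Let $d(\rho)$ be the diameter of $\supp\rho$, and fix a point $x_\rho\in\supp\rho$. The next result is a version of the expansion of \cite{FS}. We give the proof since our graph is different.

\begin{proposition}\label{clusters}
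Let $M\ge\max(3C_1,2)$. The counting measure on the neutral elements of $\ZZ^\Lambda$ is a convex combination of convolutions of measures $[\rho,K(\rho)]$, $\rho\in\cN$. In each term, $\cN$ is a family of neutral integer-valued functions, with levels $k(\rho)\in\mathbb N$, such that:
\begin{enumerate}
\item[(a)] $2^{k(\rho)}\ge M d(\rho)^{3/2}$;
\item[(b)] the supports of distinct $\rho,\rho'\in\cN$ are at distance more than $2^{\min(k(\rho),k(\rho'))}$;
\item[(c)] $K(\rho)\ge1$ and $k(\rho)+\log K(\rho)\le C_M\,\cE(\rho)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The counting measure on $\ZZ^\Lambda$ is the convolution, over $x\in\Lambda$, of the measures $\sum_{j\ge1}2^{-j}[j\delta_x,2^j]$. We expand it and declare all factors active. We also have the identity
\[
[\rho,K]*[\rho',K']=\tfrac14\bigl([\rho,4K]+[\rho',4K']+[\rho+\rho',4KK']+[\rho-\rho',4KK']\bigr).
\]
In round $k=0,1,2,\dots$, we apply this identity to two active factors whose supports are within distance $2^k$, as long as such a pair exists, and we continue separately in each term. At the end of the round we retire every active neutral $\rho$ with $Md(\rho)^{3/2}\le2^k$, and we set $k(\rho)=k$.

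Eventually at most one active factor is left, and it is not neutral. Only its term $\delta_0$ contributes to neutral configurations, so we drop it. Properties (a) and (b) are then clear, and so is $K\ge1$.

For the rest of (c), fix a retired $\rho$ and put $S=\supp\rho$ and $k_0=k(\rho)$. A \emph{$t$-class} is a component of $S$ when points at distance at most $2^t$ are joined. Let $\nu(t)$ be the number of $t$-classes. Fix a minimal spanning tree of $S$. Its edges of length at most $2^t$ span the $t$-classes; let $T(t)$ be their total length. Summing a geometric series for each edge gives
\begin{equation}\label{tree}
\sum_{k\ge0}2^{-k}T(k)+\sum_{k\ge0}2^{-2k/3}T(2k/3)\le C|S|.
\end{equation}
At the end of round $k\le k_0$, the ancestors of $\rho$ are, up to sign, its restrictions to the $k$-classes. We put $I=\sum_{k=0}^{k_0}\nu(k)$, so that $k_0\le I$.

We have $K(\rho)=2^{\sum_x|\rho(x)|}\,4^{J}$, where $J$ counts the uses of the identity in the history of $\rho$. In $|S|-1$ of these uses both factors are kept. In each of the others, made in round $k$ say, the discarded factor has a point within distance $2^k$ of $S$. For a given $k$, these points belong to different factors from the start of the round, so they are more than $2^{k-1}$ apart. A $k$-class whose tree has length $T$ is covered by at most $1+2T/2^k$ balls of radius $2^k$. By volume doubling, round $k$ thus contributes at most $C(\nu(k)+2^{-k}T(k))$ such uses. In view of \eqref{l1} and \eqref{tree}, it remains to prove that $I\le C_M\cE(\rho)$.

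For $k<k_0$, every $k$-class is of at least one of the following three kinds.

(i) \emph{Classes of diameter more than $2^k$.} There are at most $2^{-k}T(k)$ of them.

(ii) \emph{Neutral classes.} Such a class was not retired, so its diameter exceeds $2^{2k/3}/M$. Either it contains two $(2k/3)$-classes, or it is a single such class. Their number is thus at most
\[
\tfrac12\nu(2k/3)+M2^{-2k/3}T(2k/3).
\]
Since $\nu$ is non-increasing, comparison with an integral gives $\sum_{k<k_0}\nu(2k/3)\le|S|+\frac32I$.

(iii) \emph{Charged classes of diameter at most $2^k$.} For $k\le1$ there are at most $|S|$ of them. Let $k\ge2$, and let $f$ be the flow of minimal energy with $\dv f=\rho$. For $2^{k-2}\le j<2^{k-1}$, the flux of $f$ out of the $j$-neighbourhood of the class is a non-zero integer. These $2^{k-2}$ disjoint cuts have at most $C4^k$ edges in total, so by Cauchy--Schwarz they carry energy at least $c$. An edge of such a cut determines $j$ through its distance to $S$, and then it determines $k$ and the class. The total number of these classes over all $k\ge2$ is therefore at most $C\cE(\rho)$.

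As $\nu(k_0)=1$, we obtain $I\le\frac34I+CM|S|+C\cE(\rho)$. Together with \eqref{l1}, this proves (c).
\end{proof}

Write $\cN_k$ for the clusters of level $k$. For $\rho\in\cN_k$ the balls $B(x_\rho,2^k/3)$ are disjoint, and they contain the balls $B(x_\rho,C_1d(\rho))$. The next lemma says that different clusters are almost orthogonal.

\begin{lemma}\label{orth}
There is $\eps_M$, tending to $0$ as $M\to\infty$, such that for all real numbers $(a_\rho)_{\rho\in\cN}$,
\[
\Bigl|\cE\Bigl(\sum_\rho a_\rho\rho\Bigr)-\sum_\rho a_\rho^2\,\cE(\rho)\Bigr|\le\eps_M\sum_\rho a_\rho^2\,\cE(\rho).
\]
In particular, $|\cE(\rho,\rho')|\le\eps_M\sqrt{\cE(\rho)\cE(\rho')}$ for $\rho\ne\rho'$.
\end{lemma}

\begin{proof}
Put $q_k=\sum_{k(\rho)\ge k}a_\rho\rho$, $X^2=\sum a_\rho^2\cE(\rho)$ and $Y^2=\max_k\cE(q_k)$. For $\rho\in\cN_k$ let $u_\rho=L^{-1}(q_k+q_{k+1}-a_\rho\rho)$. Then
\begin{equation}\label{incr}
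\cE(q_k)-\cE(q_{k+1})-\sum_{\rho\in\cN_k}a_\rho^2\cE(\rho)=\sum_{\rho\in\cN_k}a_\rho\la\rho,u_\rho\ra .
\end{equation}
By (b), $u_\rho$ is harmonic on $B(x_\rho,2^k)$. By (a), $d(\rho)2^{-k}\le2^{-k/3}$. Hence \eqref{local} and \eqref{decay} give
\[
|\la\rho,u_\rho\ra|\le C2^{-\eta k/3}\,\cE(\rho)^{1/2}\,|\nabla u_\rho|_{B(x_\rho,2^k/3)}.
\]
Since these balls are disjoint,
\[
\sum_{\rho\in\cN_k}|\nabla u_\rho|^2_{B(x_\rho,2^k/3)}\le2\cE(q_k+q_{k+1})+2X^2\le8Y^2+2X^2 .
\]
So \eqref{incr} is at most $C2^{-\eta k/3}X(X+Y)$ in absolute value.

All levels satisfy $2^k\ge M$, so the sum of these errors is at most $CM^{-\eta/3}X(X+Y)$. For large $M$ this shows first that $Y\le2X$, and then the main claim. The last claim is the case of two non-zero coefficients.
\end{proof}

\subsection{Absence of screening}

Let $\cN$ be a family as in Proposition \ref{clusters}, or a part of one, and let $u$ be a function on $\Lambda$. Consider the probability measure on $\sigma\in\{-1,0,1\}^{\cN}$ with weights
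\begin{equation}\label{sigma}
\prod_\rho K(\rho)^{|\sigma_\rho|}\,\exp\Bigl(-\tfrac\beta2\,\cE\Bigl(\sum_\rho\sigma_\rho\rho\Bigr)-\beta\sum_\rho\sigma_\rho\la\rho,u\ra\Bigr).
\end{equation}
The main estimate is the following.

\begin{proposition}\label{rare}
Let $M$ be so large that $\eps_M\le\kappa/4$. Assume that $\|\nabla u\|_*\le A_0$ and that $|\la\rho,u\ra|\le(\frac12-\frac{3\kappa}8)\cE(\rho)$ for all $\rho\in\cN$. If $\beta\ge\beta_0(M,\kappa,A_0)$, then
\[
\PP(\sigma_\rho\ne0)\le4e^{-\kappa\beta\cE(\rho)/10}\qquad\text{for all }\rho\in\cN.
\]
\end{proposition}

We first show how this yields the vortex states.

\begin{proof}[Proof of Proposition \ref{states}]
Choose $M>2R_0$ so large that $\eps_M\le\kappa/4$ and
\[
\eps_M\sqrt{E_0\,\cE(\rho)}\le\tfrac\kappa8\,\cE(\rho)
\]
for all clusters $\rho$. This is possible by \eqref{l1}. By Proposition \ref{clusters}, the Coulomb gas \eqref{gas} is a mixture of the laws of $q=\sum\sigma_\rho\rho$ under \eqref{sigma}, with $u=w\psi$. We fix one term of the mixture.

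By (a) and (b), at most one cluster meets $B(o,R_0)$. If there is one and its energy is less than $E_0$, call it $\rho_0$; otherwise put $\rho_0=0$. By (a) and (c), $\rho_0$ is supported in $B(o,R)$, where $R=R_0+2^{C_ME_0}$. Being neutral, it does not contribute to $V_R$.

Condition on the coefficient $\sigma_0$ of $\rho_0$. The other coefficients then have the law \eqref{sigma} with
\[
u=w\psi+\sigma_0L^{-1}\rho_0 .
\]
The norm $\|\nabla u\|_*$ is bounded by a constant depending on $W$ and $E_0$. By \eqref{hyp} and Lemma \ref{orth}, all other clusters satisfy
\[
|\la\rho,u\ra|\le\bigl(\tfrac{1-\kappa}2+\tfrac\kappa8\bigr)\cE(\rho).
\]
So Proposition \ref{rare} applies. At most $|B(o,R)|$ clusters meet $B(o,R)$, and their energies are bounded below by \eqref{l1}. Thus $\PP(V_R\ne w)\le e^{-c\beta}$ for large $\beta$, uniformly in $\ell>R$.

Let $\mu_w$ be a weak limit point as $\ell\to\infty$. It is a Gibbs measure. The bound passes to the limit because $\PP(V_R\ne w\mid\theta)$ is a continuous local function of $\theta$.
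\end{proof}

The proof of Proposition \ref{rare} needs two lemmas. The first is a maximum principle for complex Gaussian integrals. It uses the stochastic characteristics of the Polchinski equation, for which see \cite{BK,BBD}. Maximum principles in a complex domain were used earlier by Sj\"ostrand and Wang \cite{SW}.

\begin{lemma}\label{heat}
Let $\varphi$ be a centred Gaussian vector in $\RR^m$ with covariance $A$. Let $\cY\subset\RR^m$ be a compact convex neighbourhood of $0$, and put $\Omega=\RR^m+i\cY$. Let $F$ be a trigonometric polynomial with non-negative coefficients and constant term $1$. Assume that
\[
F\ne0\quad\text{and}\quad A\,\im(\nabla F/F)\in\tfrac12\cY\qquad\text{on }\Omega .
\]
Then every trigonometric polynomial $H$ satisfies
\[
|\EE H(\varphi)|\le\EE F(\varphi)\cdot\sup_\Omega|H/F|.
\]
\end{lemma}

\begin{proof}
Put $F_s(y)=\EE F(y+\sqrt s\,\varphi)$ and $p_s=\nabla F_s/F_s$, and define $H_s$ like $F_s$. The sets $\Omega_s=\RR^m+i(1-s)\cY$ are decreasing, convex, and compact modulo periods. Call $\tau\in[0,1]$ \emph{good} if, for all $s\le\tau$, we have $F_s\ne0$ and $A\im p_s\in\cY$ on $\Omega_s$. By assumption, $0$ is good.

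Let $\tau$ be good and $y\in\Omega_\tau$. With a real Brownian motion $b$, solve
\[
dY_t=A\,p_{\tau-t}(Y_t)\,dt+A^{1/2}\,db_t,\qquad Y_0=y .
\]
To have a drift defined everywhere, first project $\im Y_t$ onto $(1-\tau+t)\cY$. The velocity of $\im Y_t$ then lies in $\cY$. By convexity $Y_t\in\Omega_{\tau-t}$, so the projection has no effect.

The holomorphic function $h_s=H_s/F_s$ solves
\[
\partial_sh_s=\tfrac12\sum_{j,k}A_{jk}\,\partial_j\partial_kh_s+(Ap_s)\cdot\nabla h_s .
\]
By It\^o's formula, $h_{\tau-t}(Y_t)$ is a bounded martingale. Therefore
\begin{equation}\label{mart}
h_\tau(y)=\EE\,h_0(Y_\tau),\qquad Y_\tau\in\Omega .
\end{equation}

Taking $H=\partial_jF$, we see that $p_\tau(y)$ lies in the closed convex hull of $p_0(\Omega)$. Hence $A\im p_\tau\in\frac12\cY$ on $\Omega_\tau$, and $|p_\tau|$ is bounded there, uniformly in good $\tau$. Since $F_\tau(0)\ge1$, it follows that $|F_\tau|$ is bounded below on $\Omega_\tau$, again uniformly in good $\tau$.

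The set of good times is thus closed. It is also open in $[0,1]$, by compactness and because $\frac12\cY$ lies in the interior of $\cY$. So $\tau=1$ is good, and the claim is \eqref{mart} with $y=0$.
\end{proof}

The set $\cY$ will be a ball for the following norm on $\RR^{\cN}$:
\[
\|y\|^2=\sup_k\ \sup_{x\in\Lambda,\ r\ge2^k}\ \frac1{\log r}\sum_{\rho\in\cN_k:\,x_\rho\in B(x,r)}\frac{y_\rho^2}{\cE(\rho)} .
\]
Let $G$ be the matrix with entries $\cE(\rho,\rho')$, and let $D$ be its diagonal part.

\begin{lemma}\label{norms}
The following hold.
\begin{enumerate}
\item[(i)] $|y_\rho|\le C_M\|y\|\,\cE(\rho)$ for all $\rho\in\cN$.
\item[(ii)] If $y_\rho=\la\rho,u\ra$, then $\|y\|\le C\|\nabla u\|_*$.
\item[(iii)] If $|p_\rho|\le\eps\,2^{-k(\rho)}|y_\rho|/\cE(\rho)$ for all $\rho$, then $\|Gp\|+\|Dp\|\le C\eps\|y\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $x=x_\rho$ and $r=2^{k(\rho)}$, and use Proposition \ref{clusters}(c). For (ii), by \eqref{local} and the disjointness of the balls within one level, the sum in the definition of $\|y\|$ is at most $C|\nabla u|^2_{B(x,2r)}$.

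For (iii), the bound on $Dp$ is immediate. Put $f^{(k)}=\sum_{\rho\in\cN_k}p_\rho f_\rho$. The terms have disjoint supports, so
\[
|f^{(k)}|^2_{B(x,r)}\le C\sum_{\rho\in\cN_k:\,x_\rho\in B(x,r+2^k)}p_\rho^2\,\cE(\rho)\le C\eps^24^{-k}\|y\|^2\log(r+2^k).
\]
It follows that $f=\sum_kf^{(k)}$ satisfies $\|f\|_*\le C\eps\|y\|$. We have $(Gp)_\rho=\la\rho,u\ra$ with $u=L^{-1}\dv f$. By (ii), it is enough to show that $\|\nabla u\|_*\le C\|f\|_*$.

Fix $x$ and an integer $r\ge2$. Write $f=\sum_{j\ge0}g_j$, where $g_0+\dots+g_j$ is the restriction of $f$ to $B(x,2^{j+1}r)$. The function $u_j=L^{-1}\dv g_j$ satisfies $|\nabla u_j|\le|g_j|$, and for $j\ge1$ it is harmonic on $B(x,2^jr-1)$. By \eqref{decay},
\[
|\nabla u|_{B(x,r)}\le C\sum_{j\ge0}2^{-\eta j}\,\|f\|_*\sqrt{\log(2^{j+1}r)}\le C\|f\|_*\sqrt{\log r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{rare}]
By Lemma \ref{orth}, the matrix
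\[
A=\beta\bigl(G-(1-\tfrac\kappa4)D\bigr)
\]
is positive semi-definite. Let $\varphi$ be centred Gaussian with this covariance. Put $t_\rho=\la\rho,u\ra$ and
\[
z_\rho=K(\rho)\,e^{-(\frac12-\frac\kappa8)\beta\cE(\rho)},\qquad
F(y)=\prod_\rho\bigl(1+2z_\rho\cos(y_\rho+i\beta t_\rho)\bigr).
\]
The coefficient of $e^{i\sigma\cdot y}$ in $F$ is $\prod_\rho z_\rho^{|\sigma_\rho|}e^{-\beta\sigma_\rho t_\rho}$. Multiplying it by $\EE e^{i\sigma\cdot\varphi}$ gives exactly the weight \eqref{sigma}. Hence
\begin{equation}\label{ratio}
\PP(\sigma_\rho\ne0)=\frac{\EE H(\varphi)}{\EE F(\varphi)},
\end{equation}
where $H$ is obtained from $F$ by deleting the term $1$ in the factor of $\rho$.

By Lemma \ref{norms}(i), we can fix $\eps_0\in(0,1)$, depending on $M$ and $\kappa$, such that $\|Y\|\le\eps_0$ implies $|Y_\rho|\le\frac\kappa8\cE(\rho)$. Let $\cY=\{\beta Y:\|Y\|\le\eps_0\}$.

Take $y$ with $\im y=\beta Y\in\cY$, and put $\zeta_\rho=y_\rho+i\beta t_\rho$. By the assumption on $t_\rho$ and Proposition \ref{clusters}(c), for large $\beta$ we have
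\[
z_\rho\,e^{|\im\zeta_\rho|}\le K(\rho)\,e^{-\kappa\beta\cE(\rho)/8}\le\lambda_\rho:=e^{-\kappa\beta\cE(\rho)/10}\le\tfrac14 .
\]
In particular $F(y)\ne0$.

The $\rho$-component of $\nabla F/F$ is $g(\zeta_\rho)$, where
\[
g(\zeta)=\frac{-2z_\rho\sin\zeta}{1+2z_\rho\cos\zeta}.
\]
The function $g$ is real on the real axis, and $|g'|\le C\lambda_\rho$ on the vertical segment from that axis to $\zeta_\rho$. Therefore $p=\im(\nabla F/F)$ satisfies
\[
|p_\rho|\le C\beta\lambda_\rho\,|t_\rho+Y_\rho| .
\]
By Lemma \ref{norms}(ii) we have $\|t+Y\|\le CA_0+1$. Part (iii) then gives
\[
\|Ap\|\le C\beta\,(CA_0+1)\,\sup_\rho\ \beta\,2^{k(\rho)}\cE(\rho)\lambda_\rho .
\]
Recall that $k(\rho)\le C_M\cE(\rho)$ and $\cE(\rho)\ge c$. So the supremum tends to $0$ as $\beta\to\infty$, uniformly in $\Lambda$ and $\cN$. For large $\beta$ we get $\|Ap\|\le\frac12\beta\eps_0$, that is, $Ap\in\frac12\cY$.

Lemma \ref{heat} now applies. On $\Omega$ we have $|H/F|\le2\lambda_\rho/(1-2\lambda_\rho)\le4\lambda_\rho$, and the result follows from \eqref{ratio}.
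\end{proof}

\section{Stability of the vortex}

Formula \eqref{cost} concerns the emission of a single vortex. We now show that no other rearrangement of charges lowers the threshold.

\begin{proposition}\label{stable}
The assumption of Proposition \ref{states} holds for $W=\{w\in\ZZ:8|w|<n+4\}$.
\end{proposition}

Let $\mathcal R(x)$ be the effective resistance between $o$ and $x$ in $\Gamma_n$, and let $|x|$ be their Euclidean distance on the cone. The proposition rests on two lemmas. The first is the hypermetric inequality (see \cite{DL}) for the resistance metric.

\begin{lemma}\label{hyper}
If $\rho$ is neutral and integer-valued on $\Lambda_\ell$, then $\bigl|\sum_x\rho(x)\mathcal R(x)\bigr|\le\cE(\rho)$.
\end{lemma}

\begin{lemma}\label{resist}
There is a constant $c_1$ such that $\mathcal R(x)+(1+\frac n4)\psi(x)\to c_1$ as $|x|\to\infty$.
\end{lemma}

Together with \eqref{kernel}, Lemma \ref{resist} also gives \eqref{cost}. Indeed, for $w\ge1$ the cost of moving one unit to $x$ is $\beta(\frac12\mathcal R(x)+w\psi(x))$.

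\begin{proof}[Proof of Proposition \ref{stable}]
Let $h=\mathcal R+(1+\frac n4)\psi-c_1$. Since $\rho$ is neutral, Lemma \ref{hyper} gives
\[
(1+\tfrac n4)\,|\la\rho,\psi\ra|\le\cE(\rho)+\sum_x|\rho(x)|\,|h(x)| .
\]
Let $\delta>0$. By Lemma \ref{resist} and \eqref{l1}, we can choose $R_0$ such that the part of the sum outside $B(o,R_0)$ is at most $\delta\cE(\rho)$. By Cauchy--Schwarz and \eqref{l1}, the part inside is at most $C_{R_0}\cE(\rho)^{1/2}$. This is at most $\delta\cE(\rho)$ when $\cE(\rho)\ge E_0:=(C_{R_0}/\delta)^2$, and the inside part is absent when $\rho$ vanishes on the ball. In both cases,
\[
2\,|w\la\rho,\psi\ra|\le\frac{8|w|}{n+4}\,(1+2\delta)\,\cE(\rho).
\]
For small $\delta$ this is \eqref{hyp}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hyper}]
Let $\ell'\ge\ell$, and let $g$ be the Green function of $L$ on $\Lambda_{\ell'}$ with zero boundary condition at $o$. Let $\mathcal T$ be the number of spanning trees of $\Lambda_{\ell'}$. For a spanning forest $\mathsf F$ with two components, let $S_{\mathsf F}$ be the component that does not contain $o$. The all-minors matrix-tree theorem \cite{Cha} states that
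\[
g(x,y)=\mathcal T^{-1}\,\#\{\mathsf F:x,y\in S_{\mathsf F}\}.
\]
Enlarging the graph lowers the energy, and $j^2\ge|j|$ for integers $j$. Hence
\[
\cE(\rho)\ge\sum_{x,y}\rho(x)\rho(y)g(x,y)=\frac1{\mathcal T}\sum_{\mathsf F}\Bigl(\sum_{x\in S_{\mathsf F}}\rho(x)\Bigr)^2\ge\Bigl|\sum_x\rho(x)g(x,x)\Bigr|.
\]
As $\ell'\to\infty$, $g(x,x)$ tends to $\mathcal R(x)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{resist}]
In this proof $L$ is the Laplacian of $\Gamma_n$. Put $\gamma=4/n$. In polar coordinates $(r,\phi)$, the map $Z=r^\gamma e^{i\gamma\phi}$ sends the cone conformally onto the plane. Fix a vertex $x$ far from $o$, and define
\[
\Phi(y)=-\tfrac1{2\pi}\log\bigl|1-Z(y)/Z(x)\bigr| .
\]
The disc of radius $|x|$ around $x$ is flat. In it, $\Theta(y)=\Phi(y)+\frac1{2\pi}\log|y-x|$ is harmonic, and $\Theta(x)=\frac1{2\pi}\log(|x|/\gamma)$.

Let $\chi$ be a smooth cutoff at scale $|x|$, equal to $1$ for $|y-x|\le|x|/4$ and to $0$ for $|y-x|\ge|x|/2$. Put
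\[
E(y)=\tfrac14\fa(y-x)-c_0-\tfrac1{2\pi}\log|y-x|,\qquad\tilde\Phi=\Phi-\chi E .
\]
Where $\chi=1$ this reads $\tilde\Phi=\Theta-\frac14\fa(\cdot-x)+c_0$, which also defines $\tilde\Phi(x)$.

Write $L\tilde\Phi=\delta_x+\mathsf e$. The lattice Laplacian of a harmonic function is bounded by a constant times its fourth derivatives. Where $\chi$ varies we also have $E=O(|x|^{-2})$ by \eqref{kernel}, and $LE=O(|x|^{-4})$. This gives
\[
|\mathsf e(y)|\le C\cdot\begin{cases}
|x|^{-3}&\text{if }|y-x|\le|x|/2+1,\\
|y|^{-4}&\text{if }|y|\ge2|x|,\\
|x|^{-\gamma}(1+|y|)^{\gamma-4}&\text{otherwise}.
\end{cases}
\]
So $\sum_y|\mathsf e(y)|=O(|x|^{-\gamma})$.

The logarithmic terms of $\tilde\Phi$ and $\psi$ cancel at infinity. Hence $U=\tilde\Phi-\psi$ is bounded and has finite energy. It satisfies $U(o)=0$ and $LU=\delta_x-\delta_o+\mathsf e$. Let $P$ be the potential of the unit current from $x$ to $o$, so that
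\[
LP=\delta_x-\delta_o,\qquad0=P(o)\le P\le P(x)=\mathcal R(x).
\]
Since $\Gamma_n$ is recurrent, there are finitely supported cutoffs that tend to $1$ and whose energy tends to $0$. Using them, we may sum $\la\nabla P,\nabla U\ra$ by parts in either direction. We get
\[
U(x)=\mathcal R(x)+\sum_yP(y)\mathsf e(y)=\mathcal R(x)\bigl(1+O(|x|^{-\gamma})\bigr).
\]
Now $U(x)=\frac1{2\pi}\log(|x|/\gamma)+c_0-\psi(x)$, which is $O(\log|x|)$. Thus $\mathcal R(x)=U(x)+o(1)$. Finally, \eqref{kernel} shows that $\frac1{2\pi}\log|x|+\frac n4\psi(x)$ converges.
\end{proof}

\section{Subgraphs of the square lattice}\label{sec sub}

\begin{proof}[Proof of Corollary \ref{sub}]
Choose $n$ with $|W|\ge N$. Pick vectors $v_1,\dots,v_n\in\ZZ^2$ that go once around the origin, with consecutive angles less than $\pi$. Map the $j$th quadrant linearly onto the sector spanned by $v_j$ and $v_{j+1}$. Draw each edge of $\Gamma_n^*$ as two segments, from the centres of two adjacent tiles to the midpoint of their common side.

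This is a planar drawing of a $4$-regular graph. Its vertices lie in $\frac12\ZZ^2$, and it has finitely many local pictures up to translation. Dilate it by a large multiple $s$ of $4$. The edges can then be replaced by lattice paths of even length $O(s)$ that meet only at their endpoints, and each path has room for detours in a square of side of order $s$. A zigzag in that square adds any even length up to order $s^2$. We can therefore give all paths the same length $m$.

Up to a constant factor, the $m$-fold convolution of $v_{m\beta}$ is $v_\beta$. Take a Gibbs measure on $\Gamma_n^*$ at parameter $\beta$, and sample the spins inside each path conditionally on its endpoints. The result is a Gibbs measure on our subgraph of $\ZZ^2$ at parameter $m\beta$. The disjoint events $\{V_R=w\}$ keep their probabilities. As in Theorem \ref{main}, they distinguish $|W|$ extremal measures.
\end{proof}

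\end{document}
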